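# Two-sided bounds on the relativistic contribution to nucleon observables in the exact ground state of the constituent quark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expansion of the quark energy around the effective mass $\sqrt{m^2+\langle\mathbf p^2\rangle}$ is studied in the exact ground state of the semirelativistic quark model. Its relative remainder $\delta_E$ is proved to be at least as large as for a Gaussian wave function. For the nucleon, $\delta_E<20\%$ at every quark mass and for every positive combination of pair potentials between linear and harmonic. For the oscillator, $\delta_E<10.7\%$ at every mass, and $8.5\%<\delta_E<10.7\%$ for massless quarks. The error made by using a Gaussian in the additive magnetic moments is also bounded from both sides.

Light quarks in the nucleon are fast, and yet models of the Schrödinger type account well for its static properties. The usual explanation is that the quark energy should be expanded around the mean squared momentum rather than around zero [2–4]. The first neglected term is then proportional to the dispersion of $\mathbf p^2$. This explanation requires the dispersion to be small in the true bound state.

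Ilichova [1] estimated the remainder for the three-quark oscillator by Monte Carlo integration with the zero-order Gaussian. She found less than $20\%$ for $0.1\le m\le0.33$ GeV and less than $6\%$ for $m\gtrsim0.2$ GeV, and suggested that the form of the potential matters little. Jaczko and Durand [4] tested the same expansion numerically for mesons and found that the zero-order wave functions can be poor.

The rigorous results concern eigenvalues. They include upper bounds [3,5] and the enclosure of the oscillator ground-state energy to $0.15\%$ by Hall, Lucha and Schöberl [6]. An energy estimate alone does not control the remainder, because a small admixture of high momenta changes $\langle\mathbf p^2\rangle$ arbitrarily at almost no cost in energy. We know of no earlier proved upper bound on the remainder in the exact state. Here such bounds are obtained for a whole class of potentials, with no restriction on the masses.

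We absorb the factors $1/E_k$ of the invariant volume into the wave function and take a quasipotential that is local in the rest frame, $\sum_k\mathbf p_k=0$. For $N\ge2$ quarks with masses $m_k\ge0$ the mass operator is
$$H=T+V,\qquad T=\sum_kE_k,\qquad E_k=\sqrt{m_k^2+\mathbf p_k^2},\qquad V=\sum_{i<j}v_{ij}(r_{ij}).\tag{1}$$
The pair potentials are
$$v_{ij}(r)=\int_{[a,2]}r^\alpha\,d\sigma_{ij}(\alpha),\qquad 1\le a\le2,\tag{2}$$
where the $\sigma_{ij}$ are finite, positive, nonzero measures. This includes linear confinement, the oscillator and their sums.

The form sum (1) has compact resolvent and a positivity improving semigroup. Its lowest eigenvalue $M$ is therefore simple, with a positive eigenfunction $\psi$ [7]. We call the quarks identical if all masses and all pair potentials coincide; $\psi$ is then symmetric. Brackets, variances and covariances refer to $\psi$. Ref. [1] keeps factors $1/E_k$ in its averages over the Gaussian, so its percentages are values of the same functional on a different distribution.

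Define the effective mass and a velocity parameter by
$$\mu_k=\sqrt{m_k^2+\langle\mathbf p_k^2\rangle},\qquad \beta_k^2=\frac{\langle\mathbf p_k^2\rangle}{\mu_k^2},\qquad\beta=\max_k\beta_k\le1 .$$
The finiteness of $\langle\mathbf p_k^2\rangle$ is proved below. With $\Delta_k=\mathbf p_k^2-\langle\mathbf p_k^2\rangle$, the expansion has the exact form
$$E_k=\mu_k+\frac{\Delta_k}{2\mu_k}-\frac{(E_k-\mu_k)^2}{2\mu_k}.\tag{3}$$
The remainder has one sign. The relativistic contribution defined in [1] is thus
$$\delta_{E_k}=\Big\langle\Big|E_k-\mu_k-\frac{\Delta_k}{2\mu_k}\Big|\Big\rangle=\mu_k-\langle E_k\rangle,\qquad \delta_E=\frac{\sum_k\delta_{E_k}}{\langle T\rangle}.\tag{4}$$
If the last term of (3) is dropped, the variational principle shows that the resulting lowest eigenvalue lies between $M$ and $M+\delta_E\langle T\rangle$.

Let $Z$ have density proportional to $Z^{1/2}e^{-3Z/2}$, so that $\mathbb EZ=1$ and $\mathbb EZ^2=5/3$. The average of $f(\mathbf p^2)$ over an isotropic Gaussian with mean square $s$ is $\tilde f(s)=\mathbb Ef(sZ)$. In particular,
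$$\tilde E(\langle\mathbf p_k^2\rangle)=\mu_k\gamma(\beta_k),\qquad\gamma(\beta)=\mathbb E\sqrt{1+\beta^2(Z-1)}.$$
The function $\gamma$ decreases from $1$ to $\gamma(1)=\sqrt{8/(3\pi)}$. We prove three statements.

**(A)** For every system (1), (2) and every quark,
$$\langle\mathbf p_k^4\rangle-\langle\mathbf p_k^2\rangle^2\ge\tfrac23\langle\mathbf p_k^2\rangle^2,\qquad\delta_{E_k}\ge\mu_k\,[1-\gamma(\beta_k)].\tag{5}$$

**(B)** For every system (1), (2),
$$1+\delta_E-\frac1{1+\delta_E}\le\beta^3\sqrt{\frac{\theta}{2.794\,(1+a)}},\tag{6}$$
where $\theta=1$ in general and $\theta=N/[2(N-1)]$ for identical quarks.

**(C)** For identical quarks with $v(r)=\kappa r^2$ and any $N$,
$$\frac1{\gamma(\beta)}\le1+\delta_E\le\frac1{\gamma(\beta)}\Big(1+\frac{2\sqrt3-3}{24}\,\beta^2\Big).\tag{7}$$

We begin with (A). Call a function of $z\ge0$ admissible if it has the form
$$f(z)=c+c'z+\int_0^\infty(1-e^{-uz})\,\nu(du),\qquad c\in\mathbb R,\quad c'\ge0,\quad\nu\ge0 .$$
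Up to the constant these are the Bernstein functions, and $e^{-tf}$ is the Laplace transform of a positive measure for every $t>0$ [8]. The potentials (2) are admissible in $z=r^2$. The functions $E$ and $-m^2/E$ are admissible in $z=\mathbf p^2$; for example,
$$E=m+\int_0^\infty(1-e^{-u\mathbf p^2})\,\frac{e^{-um^2}\,du}{2\sqrt\pi\,u^{3/2}}.\tag{8}$$

Consequently $e^{-tT}$ and $e^{-tV}$ preserve positive mixtures of centred, rotation invariant Gaussians. Mixtures of this kind are a standard tool for Gibbs measures; see [9]. Let $\phi_0$ be one such Gaussian. By the Trotter formula for form sums, and because $e^{-t(H-M)}\phi_0\to(\psi,\phi_0)\psi$, the state $\psi$ is an $L^2$ limit of these mixtures.

In each approximant the distribution of $\mathbf p_k$ is a scale mixture of isotropic Gaussians. The continuity theorem for Laplace transforms, applied to the characteristic function, shows that the limit is one too. Hence there is a random variable $s\ge0$, depending on $k$, such that
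$$\langle f(\mathbf p_k^2)\rangle=\mathbb E\tilde f(s),\qquad\bar s\equiv\mathbb Es=\langle\mathbf p_k^2\rangle.\tag{9}$$
Now $\langle\mathbf p_k^4\rangle=\frac53\mathbb Es^2$, and $\tilde E$ is concave. Jensen's inequality proves (A).

The upper bounds need the signs of certain correlations. Let $\mathcal P$ consist of finite sums of admissible functions of $\boldsymbol\ell^2$, where each $\boldsymbol\ell$ is a real linear combination of the momenta. Let $\mathcal X$ consist of finite sums of admissible functions of the $r_{ij}^2$. Let $R$ be the inverse of $H-M$ on $\psi^\perp$, with $R\psi=0$, and put $\chi(F,G)=(RF\psi,G\psi)$. Then
$$\begin{aligned}&\operatorname{Cov}(F,G)\ge0,\quad\chi(F,G)\ge0&&(F,G\in\mathcal P),\\&\chi(F,G)\le0&&(F\in\mathcal P,\ G\in\mathcal X).\end{aligned}\tag{10}$$
The method is Ginibre's [10], in the form Miyao [11] used for Schrödinger operators. We give the proof for (1).

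Every admissible function is an increasing limit of bounded ones: restrict $\nu$ to $u>\varepsilon$ and replace $z$ by $(1-e^{-\varepsilon z})/\varepsilon$ in the linear term. As a function of the vector argument, each bounded one is a constant minus a positive mixture of cosines.

Take two copies of the system, with relative coordinates $y,y'$, and put $y_\pm=(y\pm y')/\sqrt2$. Regard a real function of $(y_+,y_-)$ as a Hilbert–Schmidt kernel, and let $\mathcal K$ be the closed cone of positive semidefinite kernels. Scalar products of elements of $\mathcal K$ are nonnegative. For a real operator $B$, the product $B_+B_-$ acts as $K\mapsto BKB^{\mathsf T}$ and preserves $\mathcal K$.

For a linear form $\xi$ in the coordinates or in the momenta,
$$\cos\xi+\cos\xi'=2\cos\frac{\xi_+}{\sqrt2}\cos\frac{\xi_-}{\sqrt2},\qquad\cos\xi-\cos\xi'=-2\sin\frac{\xi_+}{\sqrt2}\sin\frac{\xi_-}{\sqrt2}.$$
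Cosines are real operators in both cases. Expanding the exponentials of the bounded approximations and passing to the limit, we see that $e^{-t(T+T')}$ and $e^{-t(V+V')}$ preserve $\mathcal K$. By the Trotter formula so does $e^{-t(H+H')}$. Since $\phi_0(y)\phi_0(y')=\phi_0(y_+)\phi_0(y_-)\in\mathcal K$, it follows that $\Psi=\psi\otimes\psi\in\mathcal K$.

The sine of a coordinate is a real operator, while the sine of a momentum is $i$ times a real operator. Therefore $G-G'$ preserves $\mathcal K$ for bounded $G\in\mathcal X$, and $-(F-F')$ preserves it for bounded $F\in\mathcal P$. This fixes the sign of
$$\tfrac12\big((F-F')\Psi,\,e^{-t(H+H'-2M)}(G-G')\Psi\big)=\langle Fe^{-t(H-M)}G\rangle-\langle F\rangle\langle G\rangle .$$
Setting $t=0$, or integrating over $t$, gives (10) for bounded functions. Dominated convergence extends the statements on $\chi$ to $F\psi\in L^2$ and $G$ form-bounded by $H$. It extends the statement on covariances to $F\psi,G\psi\in L^2$.

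We now prove (B). Write $\Gamma(F)=(F\psi,(H-M)F\psi)$. The Schwarz inequality gives the familiar relation between sum rules [12],
$$\operatorname{Cov}(F,G)^2\le\chi(F,F)\,\Gamma(G).\tag{11}$$
We estimate the two factors in turn.

The first factor is controlled by dilations. The operator
$$H_\lambda=\lambda^a\sum_k\sqrt{m_k^2+\lambda^2\mathbf p_k^2}+\sum_{i<j}\int\lambda^{a-\alpha}r_{ij}^\alpha\,d\sigma_{ij}(\alpha)$$
has lowest eigenvalue $\lambda^aM$, with eigenfunction proportional to $\psi(\lambda p)$ in momentum space. Near $\lambda=1$ it is an analytic family with constant form domain [13]. Its derivative at $\lambda=1$ is
$$Q=\sum_k\Big[(1+a)E_k-\frac{m_k^2}{E_k}\Big]-V_1,\qquad V_1=\sum_{i<j}\int(\alpha-a)\,r_{ij}^\alpha\,d\sigma_{ij}(\alpha)\in\mathcal X .$$

Put $w_k=\langle\mathbf p_k^2/E_k\rangle$, $u_k=\sum_{j\ne k}\langle r_{kj}v_{kj}'\rangle$ and $\dot F=\sum_k\mathbf p_k\cdot\nabla_kF$. First-order perturbation theory for the eigenvalue gives the virial theorem. For the eigenfunction, it gives an identity for any function $F$ of the momenta with $F$ and $\dot F$ bounded:
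$$\sum_ku_k=2\sum_kw_k,\qquad 2\chi(F,Q)=\langle\dot F\rangle.\tag{12}$$
The second relation comes from differentiating the average of $F$ in the dilated state, which equals $\langle F(p/\lambda)\rangle$.

Let $F_\varepsilon$ be (8) for quark $k$, with the integral restricted to $u>\varepsilon$. It is bounded, and
$$F_\varepsilon\in\mathcal P,\qquad E_k-F_\varepsilon\in\mathcal P,\qquad|\nabla_kF_\varepsilon|\le1,\qquad\dot F_\varepsilon\le\mathbf p_k^2/E_k .$$
Thus $Q-(1+a)F_\varepsilon$ is an element of $\mathcal P$ minus an element of $\mathcal X$. By (10) and (12),
$$\chi(F_\varepsilon,F_\varepsilon)\le\frac{\chi(F_\varepsilon,Q)}{1+a}\le\frac{w_k}{2(1+a)}.\tag{13}$$

For the second factor, let $F$ be a real function of $\mathbf p_k$ with $F$ bounded and $|\nabla F|\le1$. Since $F$ commutes with $T$,
$$\Gamma(F)=(F\psi,VF\psi)-(F^2\psi,V\psi),$$
and only pairs containing $k$ contribute. Fix such a pair. Its relative coordinate $\mathbf r$ acts as $i\nabla$ in momentum space.

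For $\alpha<2$, the power $r^\alpha$ is a positive mixture of the functions $W_\tau=r^2/(r^2+\tau)$. We use a variational formula in the spirit of the extension method [14]:
$$(\phi,W_\tau\phi)=\min_U\big\{\|\phi-U\|^2+\tau^{-1}\|\mathbf rU\|^2\big\}.$$
For $\phi=\psi$ the minimizer is $U=\tau(\tau+r^2)^{-1}\psi$, and $\psi-U=\tau^{-1}r^2U=W_\tau\psi$. Use $FU$ as a trial function for $\phi=F\psi$. The identity $\|\mathbf rFU\|^2=(F^2U,r^2U)+\|\,|\nabla F|U\|^2$ gives
$$(F\psi,W_\tau F\psi)-(F^2\psi,W_\tau\psi)\le\tau^{-1}\|U\|^2=\Big\langle\frac{\partial W_\tau}{\partial(r^2)}\Big\rangle .$$
The same identity treats $\alpha=2$ directly. Integrating over $\tau$ and $\alpha$,
$$\Gamma(F)\le\frac12\sum_{j\ne k}\Big\langle\frac{v_{kj}'}{r_{kj}}\Big\rangle.\tag{14}$$

The right side is finite, by $r^{\alpha-2}\le1+1/r$ and Kato's inequality $1/r_{kj}\le\frac\pi2|\mathbf p_k|$ [13]. Insert (13) and (14) in (11) with $F=G=F_\varepsilon$, and let $\varepsilon\to0$. By monotone convergence $\langle\mathbf p_k^2\rangle$ is finite, and
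$$\big(\mu_k^2-\langle E_k\rangle^2\big)^2\le\frac{w_k}{4(1+a)}\sum_{j\ne k}\Big\langle\frac{v_{kj}'}{r_{kj}}\Big\rangle.\tag{15}$$

The potential is removed from (15) by an uncertainty relation. If $\boldsymbol\pi$ is any momentum conjugate to $\mathbf r$, then
$$1.397\,\langle r^{\alpha-2}\rangle\le\langle\boldsymbol\pi^2\rangle\langle r^\alpha\rangle\qquad(1\le\alpha\le2).\tag{16}$$
To prove it, choose units with $\langle r\rangle=1$, and put $x=\langle1/r\rangle\ge1$ and $P=\langle\boldsymbol\pi^2\rangle$. Jensen's inequality gives $\langle r^{\alpha-2}\rangle\le x$ and $\langle r^\alpha\rangle\ge1$. It is therefore enough to show $P\ge1.397x$.

The lowest eigenvalue of $\boldsymbol\pi^2+r$ is the Airy number $e_0=2.338107\ldots$. By scaling, $P\ge4e_0^3/27>1.8936$, which settles $x\le1.355$.

Next, $\|(i\boldsymbol\pi+f(r)\hat{\mathbf r})\psi\|^2\ge0$ gives $P\ge\langle2f/r+f'-f^2\rangle$. The constant $f=x$ yields $P\ge x^2$, which settles $x\ge3/2$.

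In the remaining range take $f=\sqrt{A^2+Br}$ with $A,B\ge0$. Then
$$\frac{2f}r+f'=\frac{2A}r+\frac{2B}{f+A}+\frac B{2f},$$
and the last two terms are convex in $r$. With $Y^2=A^2+B$, Jensen's inequality gives
$$P\ge2A(x-1)+\frac52Y-\frac{A^2}{2Y}-Y^2 .$$
Choose $Y=\frac54+(x-1)^2$ and $A=2Y(x-1)\le Y$. The result is $P\ge[\frac54+(x-1)^2]^2$. Divided by $x$, this bound increases on $[1.355,\,1.5]$ and exceeds $1.397$ at the left end. This proves (16).

For the pair $kj$ we may always take $\boldsymbol\pi=\mathbf p_k$. For identical quarks we take $\boldsymbol\pi=(\mathbf p_k-\mathbf p_j)/2$ and use $\langle\mathbf p_k\cdot\mathbf p_j\rangle=-\langle\mathbf p_k^2\rangle/(N-1)$. In both cases $\langle\boldsymbol\pi^2\rangle=\theta\langle\mathbf p_k^2\rangle\le\theta\beta^2\mu_k^2$. We also have
$$w_k\le\langle E_k\rangle-\frac{m_k^2}{\langle E_k\rangle}\le\beta^2\langle E_k\rangle.\tag{17}$$
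With $t_k=\mu_k/\langle E_k\rangle$, the inequalities (15)–(17) give
$$\langle E_k\rangle\,(t_k-t_k^{-1})^2\le\frac{\theta\beta^4u_k}{4\cdot1.397\,(1+a)} .$$
Sum over $k$. By (12) and (17), $\sum u_k\le2\beta^2\langle T\rangle$. The function $(t-t^{-1})^2$ is convex, and the mean of $t_k$ with weights $\langle E_k\rangle/\langle T\rangle$ is $1+\delta_E$. Jensen's inequality proves (B).

We turn to the oscillator, for which $a=2$, and drop the quark index. In momentum space $V$ is $\kappa N$ times the negative Laplacian on the plane $\sum\mathbf p_k=0$, of dimension $n=3(N-1)$. Thus $H$ is a Schrödinger operator with a growing potential, and $\psi$ decays exponentially in the momenta [7]. All the averages below exist, and (12) extends to $F=Q$.

Here $Q=\sum_kh(\mathbf p_k^2)$, where
$$h=3E-\frac{m^2}E,\qquad\dot h=\frac{4\mathbf p^2}E-\frac{\mathbf p^4}{E^3}.$$
Hence $\chi(Q,Q)=N\langle\dot h\rangle/2$. For $S=\sum_k\mathbf p_k^2$ we have $\langle S\rangle=N\bar s$ and $\Gamma(S)=4\kappa N\langle S\rangle$. The virial theorem $Nw=2\langle V\rangle$ and Heisenberg's inequality $\langle V\rangle\langle S\rangle\ge\kappa Nn^2/4$ give $\kappa\le2w\langle S\rangle/n^2$. Then (11) yields
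$$\operatorname{Cov}(Q,S)\le\frac{2N^2\bar s}{3(N-1)}\sqrt{w\langle\dot h\rangle}.$$

By (10), $\boldsymbol\ell\mapsto\operatorname{Cov}(h(\mathbf p_1^2),\boldsymbol\ell^2)$ is a nonnegative quadratic form. Since $\mathbf p_1=-\sum_{j>1}\mathbf p_j$, its value at $\mathbf p_1$ is at most $N-1$ times the sum of its values at the other momenta. Therefore
$$\operatorname{Cov}(Q,S)=N\operatorname{Cov}(h(\mathbf p_1^2),S)\ge\frac{N^2}{N-1}\operatorname{Cov}(h(\mathbf p_1^2),\mathbf p_1^2).$$
The number of quarks cancels, and for a single quark
$$\operatorname{Cov}(h,\mathbf p^2)\le\tfrac23\,\bar s\sqrt{w\langle\dot h\rangle}.\tag{18}$$

We evaluate the left side with (9). Integration by parts gives $\mathbb E[(Z-1)h(sZ)]=\frac13\mathbb E\dot h(sZ)$. So
$$\operatorname{Cov}(h,\mathbf p^2)=\tfrac13\bar s\langle\dot h\rangle+\mathbb E[(s-\bar s)\tilde j(s)],\qquad j=h+\frac{\dot h}3=4E-\frac{5m^2}{3E}-\frac{m^4}{3E^3}.$$
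Because $j-4E$ is nondecreasing, the last average is at least $4J$, where
$$J=\mathbb E\big[(s-\bar s)(\tilde E(s)-\tilde E(\bar s))\big].$$
Now (18) gives
$$\frac{12J}{\bar s}\le2\sqrt{w\langle\dot h\rangle}-\langle\dot h\rangle\le\min\Big\{(2\sqrt3-3)\,w,\ \frac12\Big\langle\frac{\mathbf p^4}{E^3}\Big\rangle\Big\}.\tag{19}$$
The first alternative uses $\langle\dot h\rangle\ge3w$. The second uses $2\sqrt{w\langle\dot h\rangle}\le2w+\langle\dot h\rangle/2$.

It remains to convert $J$ into an energy. Let
$$d_E(s)=\tilde E(\bar s)+\tilde E'(\bar s)(s-\bar s)-\tilde E(s)\ge0,$$
so that $\mathbb Ed_E(s)=\tilde E(\bar s)-\langle E\rangle$. Define $L(s)$ by
$$\frac1{L(s)}=\frac{\tilde E(s)-\tilde E(\bar s)}{s-\bar s}=\mathbb E\,\frac Z{\sqrt{m^2+sZ}+\sqrt{m^2+\bar sZ}} .$$
As a harmonic mean of positive concave functions, $L$ is concave. Hence
$$\frac{d_E(s)}{(s-\bar s)(\tilde E(s)-\tilde E(\bar s))}=\frac{L(s)-L(\bar s)}{L(\bar s)\,(s-\bar s)}$$
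is largest at $s=0$. It follows that
$$0\le\tilde E(\bar s)-\langle E\rangle\le\omega\,d_E(0),\qquad\omega=\frac J{\bar s\,(\tilde E(\bar s)-m)}.\tag{20}$$

The quantity $d_E(0)$ is the Gaussian average of $(E-m)^2/2E$, so it is at most $(\tilde E(\bar s)-m)/2$. The first alternative in (19), together with (17), then gives
$$\tilde E(\bar s)-\langle E\rangle\le\frac{2\sqrt3-3}{24}\,\beta^2\langle E\rangle .$$
With (A), this proves (C).

The second alternative gives a bound that we use below. With $u=m/E$,
$$\frac{\mathbf p^4}{E^3}=(E-m)(1-u)(1+u)^2\le\frac{32}{27}(E-m).$$
Since $\langle E\rangle\le\tilde E(\bar s)$, we obtain
$$\omega\le\frac4{81}.\tag{21}$$

Next we consider the magnetic moments, for $m>0$. In the additive approximation, with Dirac quark currents and the $SU(6)$ spin-isospin function, they are (see, e.g., [15])
$$\mathcal M_p=-\frac32\mathcal M_n=\frac e2\langle b\rangle,\qquad b=\frac{2E+m}{3E^2}.$$
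This expression leaves out the Wigner rotations of the spectators retained in [1,16].

The function $b$ is convex in $z=\mathbf p^2$. Put
$$d_b(s)=\tilde b(s)-\tilde b(\bar s)-\tilde b'(\bar s)(s-\bar s)\ge0 .$$
The ratio $-\tilde b''(s)/\tilde E''(s)$ is the mean of the decreasing function $2/E^2+8m/(3E^3)$ with weight $z^{5/2}E^{-3}e^{-3z/2s}\,dz$. Raising $s$ multiplies this weight by an increasing function of $z$, so the ratio decreases with $s$.

By Taylor's formula, $d_b(s)/d_E(s)$ is the mean of that ratio over $s'$ between $s$ and $\bar s$, with weight $|s'-s|\,|\tilde E''(s')|$. This mean is largest at $s=0$. For $s>\bar s$ this is immediate, and for $s<\bar s$ it holds because $(s'-s)_+/s'$ is nondecreasing. Averaging over $s$, we find for every potential (2)
$$0\le\langle b\rangle-\tilde b(\bar s)\le\frac{d_b(0)}{d_E(0)}\,\big[\tilde E(\bar s)-\langle E\rangle\big].\tag{22}$$

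Direct calculation shows that $m\,d_b(0)$ is the Gaussian average of
$$1-u-\tfrac23u^2+\tfrac13u^3+\tfrac13u^4\le1-u .$$
The Gaussian average of $u$ is at least $m/\mu$. For the oscillator, (20)–(22) therefore give
$$0\le\langle b\rangle-\tilde b(\bar s)\le\frac4{81}\Big(\frac1m-\frac1\mu\Big).\tag{23}$$

We finish with the numerical values and the parameter region. For three identical quarks and $a=1$, the right side of (6) is below $0.3664$, while $1.2-1/1.2=0.3666\ldots$. Thus $\delta_E<20\%$. For $\theta=1$ it is below $0.4231$, which gives $\delta_E<23.4\%$.

In (7), $1/\gamma(1)=1.0854\ldots$ and $(2\sqrt3-3)/24=0.0193\ldots$, so $\delta_E<10.7\%$. Two massless quarks provide a check. Their radial equation in momentum space is Airy's equation, for which $\langle\mathbf p^2\rangle=\frac65\langle|\mathbf p|\rangle^2$. This gives $\delta_E=9.54\%$, inside the interval (7).

The parameter sets with which Ref. [1] reproduces the magnetic moments have $m/\mu\ge0.478$, when corresponding ends of the quoted ranges are paired. For this region, note that
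$$\frac{1-\gamma(\beta)}{\beta^4}=\frac12\,\mathbb E\,\frac{(Z-1)^2}{\big(1+\sqrt{1+\beta^2(Z-1)}\big)^2}$$
is convex in $\beta^2$. Its end values are $1/12$ and $1-\gamma(1)<1/12$, so $\gamma\ge1-\beta^4/12$. Moreover,
$$\frac{(E-m)^2}{2E}=\frac{\mathbf p^2}m\,\frac{u(1-u)}{2(1+u)}\le\frac{3-2\sqrt2}2\,\frac{\mathbf p^2}m .$$
For the oscillator with $m/\mu\ge0.478$, (20) and (21) now give
$$\frac{\langle E\rangle}\mu\ge1-\frac{\beta^4}{12}-\frac{2(3-2\sqrt2)}{81}\,\frac{\mu\beta^2}m>0.9435,$$
and hence $\delta_E<6\%$. The right side of (23) is then below $0.054/\mu$.

## Conclusions.

- At given $\langle\mathbf p^2\rangle$, a Gaussian never overestimates the dispersion or the relativistic contribution of the exact ground state. For massless quarks, $\delta_E>8.5\%$ for every potential (2).

- For the nucleon, $\delta_E<20\%$ at every quark mass and for every potential (2). This proves, within that class, the weak dependence of the estimate on the potential suggested in [1]. For arbitrary quark number, masses and pair couplings, $\delta_E<23.4\%$. Both bounds decrease as $\beta^3$.

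- For the oscillator, $\delta_E<10.7\%$ at every mass, and $\delta_E<6\%$ when $m/\mu\ge0.478$. The exact mean quark energy is within $2\%$ of its Gaussian value. The constant $10.7\%$ holds for any number of identical quarks, and no constant with that property can be below $9.54\%$.

- The Gaussian with the same $\langle\mathbf p^2\rangle$ gives a lower bound on the magnitudes of the additive magnetic moments. For the oscillator with $m/\mu\ge0.478$, the exact proton value exceeds it by less than $0.054\,e/(2\mu)$.

- The upper constants are not claimed to be optimal. For the oscillator eigenvalue itself, the bounds of [6] remain sharper than those implied by (3). Coulomb terms, spin forces, the Y-shaped string and excited states are not covered.
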